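\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\label}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\pt}{\partial_\theta}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\title{Optimal growth and uniform regularity for coupled\\ two-dimensional Doi and Navier-Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We consider rigid rods suspended at uniform concentration in a two-dimensional Navier-Stokes fluid. The rods do not diffuse in space, and the known bounds for the gradient of their stress are double exponential in time. We show that this gradient is controlled linearly by the second derivatives of the velocity, with no amplification by the stretching of the flow. As a result it grows at most exponentially, at all values of the parameters, and exponential growth does occur. In dilute suspensions it stays bounded for all time and the system has a finite dimensional global attractor, whatever the size of the data and of the forcing.

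\section{Introduction}

This paper is about the size, at large times, of the spatial gradients of the stress in a suspension of rigid rods. The fluid occupies $\T^2=({\mathbb R}/2\pi{\mathbb Z})^2$. A rod is an unoriented direction $\pm p$, where $p=(\cos\frac\theta2,\sin\frac\theta2)$ and $\theta\in\Sp^1={\mathbb R}/2\pi{\mathbb Z}$. The rods at the point $x$ have a density $f(x,\theta,t)$ with
\be
f\ge 0,\qquad \int_{\Sp^1} f(x,\theta,t)\,d\theta=1. \la{one}
\ee
Thus the concentration is uniform, a property that the evolution preserves. With the rotational relaxation time as unit, Doi's equation (\cite{de}) is
\be
\partial_t f+u\cdot\nabla f+\pt\big((J_{\nabla u}+V)f\big)=\pt^2 f. \la{fp}
\ee
Here $\nabla$ acts on $x$, $(\nabla u)_{ij}=\partial_ju_i$, and
\be
J_A(\theta)=2\,p^\perp\cdot Ap,\qquad V=\pt\int_{\Sp^1}K(\theta,\theta')f(x,\theta',t)\,d\theta' , \la{JV}
\ee
with a smooth interaction kernel $K$. The velocity has mean zero and obeys
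\be
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\dv\sigma+g,\qquad \dv u=0, \la{ns}
\ee
where $\nu>0$ and $g(x)$ is a smooth force of mean zero. The added stress is
\be
\sigma=\int\gamma^{(1)}(\theta)f(\theta)\,d\theta+\iint\gamma^{(2)}(\theta,\theta')f(\theta)f(\theta')\,d\theta\,d\theta' \la{sig}
\ee
with smooth matrix coefficients. We write
$$
\|K\|=\|K\|_{C^6},\qquad \Gamma=\|\gamma^{(1)}\|_{C^2}+\|\gamma^{(2)}\|_{C^2}.
$$
Both numbers are small when the suspension is dilute. The main example is the Maier-Saupe kernel $K=b\cos(\theta-\theta')$ with the energetically balanced stress
\be
\sigma_{11}=-\sigma_{22}=\alpha\!\int(\cos\theta+V\sin\theta)f\,d\theta,\quad
\sigma_{12}=\sigma_{21}=\alpha\!\int(\sin\theta-V\cos\theta)f\,d\theta, \la{bal}
\ee
where $\alpha>0$. We use no energy balance, so the active stresses of immotile rods (\cite{gbjs}) are allowed as well. We measure spatial gradients by
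\be
N(x,t)=\sup_{\|\gamma\|_{C^2(\Sp^1)}\le1}\Big|\nabla\int\gamma(\theta)f(x,\theta,t)\,d\theta\Big| . \la{N}
\ee
By (\ref{one}),
\be
|\sigma|\le C\Gamma,\qquad |\nabla\sigma|\le C\Gamma N,\qquad |\nabla V|\le C\|K\|N. \la{sN}
\ee

Constantin, Fefferman, Titi and Zarnescu (\cite{cftz}) proved global regularity in two dimensions for a large class of such systems, with the particles carried by a time average of the velocity. Constantin and Masmoudi (\cite{cm}) removed the averaging. Further proofs, with growth estimates, are in (\cite{mzz}, \cite{cs}). Coupling to the Stokes equations was treated in (\cite{c}, \cite{ot}), and models with spatial diffusion in (\cite{cl}, \cite{la}); see (\cite{ao}) for more references. Without spatial diffusion, the available estimates balance two effects. Transport can amplify $N$ by $\exp\int\|\nabla u\|_{L^\infty}dt$, while $\|\nabla u\|_{L^\infty}$ is only logarithmic in $N$. The outcome is at best a double exponential bound for $N$ and an exponential bound for $\nabla u$. Dilution does not change the first effect, because a strong force stretches the fluid faster than the rods relax. In the Oldroyd-B model such stretching is observed to produce singular stresses at large times (\cite{ts}).

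We prove that for rods the first effect is absent. Along each trajectory of any incompressible flow, $N$ is bounded linearly by $\nabla^2u$, with constants that do not depend on $u$ (Theorem 1). For the coupled system it follows that $\nabla\sigma$ grows at most exponentially, at a rate independent of the data and the force, and that $\nabla u$ grows at most linearly (Theorem 2). The exponential cannot be removed in general (Proposition 1). If $\|K\|$ and $\Gamma/\nu$ are below an absolute constant, the gradients are bounded uniformly in time and there is a global attractor of finite dimension (Theorem 3). No condition is placed on the Reynolds or Weissenberg numbers. We are not aware of earlier time-uniform gradient bounds of this kind. The results use the uniform concentration, the dimension two and the slenderness of the rods. We do not know whether the double exponential can be improved in the whole class of (\cite{cftz}).

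The mechanism is that one matrix both separates neighboring trajectories and aligns the rods. A stretching by a factor $L$ multiplies gradients by $L$ but contracts most angles by $L^{-2}$. For a steady strain this is the bunching condition familiar from invariant section theorems (\cite{hps}). The difficulty is that a general flow may undo at any moment the alignment it has produced, so that the noise must be used, uniformly in the flow. We do this in three steps. First, the flow acts on directions by M\"obius maps, as in the theory of coupled oscillators (\cite{mms}), so it acts on the harmonic extension of an observable by hyperbolic isometries. Second, the diffusion obeys a maximum principle for the hyperbolic gradient of this extension, with a weight carried by those isometries. This is the main new estimate, and its proof is in the spirit of Ahlfors' lemma (\cite{ahl}). Third, a variance identity, of the kind that underlies gradient formulas for diffusions (\cite{el}), turns the resulting decay into a bound on the response of the rods.

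\section{Estimates for the Fokker-Planck Equation\\ in a Given Flow}

In this section $C$ denotes absolute constants. We begin with the adjoint equation on one trajectory. Fix $t>0$, a smooth trace-free matrix $A(s)$ and a smooth real function $V(\theta,s)=\sum V_k(s)e^{ik\theta}$, for $0\le s\le t$. Let $\phi=\sum\phi_n(s)e^{in\theta}$ solve
\be
\partial_s\phi+(J_A+V)\pt\phi+\pt^2\phi=0,\qquad \phi(\cdot,t)=\gamma, \la{back}
\ee
where $\gamma$ is real and smooth and $\|\gamma\|_{C^2}\le1$. Let $F(s)\in SL_2({\mathbb R})$ be the matrix that sends $\xi(s)$ to $\xi(t)$ for solutions of $\dot\xi=A\xi$. With $|F|$ the Hilbert-Schmidt norm, we put
$$
\tau=t-s,\qquad \Lambda(s)=\tfrac12|F(s)|^2\ge1,\qquad R(s)=1+\int_s^t\Lambda^2ds',
$$
$$
\kappa=\sup_s\sum_k(1+|k|)^4|V_k(s)|.
$$

Let $d$ be the distance in the unit disc for the metric $2|dz|/(1-|z|^2)$. We have $J_A=J_{-1}e^{-i\theta}+J_0+J_1e^{i\theta}$ with $J_0$ real and $J_{-1}=\overline{J_1}$. Hence $\dot\theta=J_A$ is the restriction to $z=e^{i\theta}$ of
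$$
\dot z=a(z,s)=i(J_{-1}+J_0z+J_1z^2).
$$
The vector field $Z=a\partial_z+\bar a\partial_{\bar z}$ satisfies
\be
Z\log(1-|z|^2)=\operatorname{Re}\partial_za, \la{iso}
\ee
so its flow $m_s$, from time $s$ to time $t$, is an isometry of the disc. On the circle $m_s$ is the action of $F(s)$ on directions. Its largest derivative there is the square of the largest singular value of $F(s)$, and is also $e^{d(m_s(0),0)}$. Therefore $\cosh d(m_s(0),0)=\Lambda(s)$. We set $z_s=m_s^{-1}(0)$ and
$$
P(z)=\cosh d(z,0)=\frac{1+|z|^2}{1-|z|^2},\qquad H(z,s)=\cosh d(z,z_s).
$$
Then $H=P\circ m_s$, and with the triangle inequality we obtain
\be
(\partial_\tau-Z)H=0,\qquad H(0,s)=\Lambda,\qquad \Lambda\le2PH,\qquad H\le 2P\Lambda. \la{H}
\ee

For $\psi=\sum\psi_ne^{in\theta}$ let ${\mathcal D}\psi(z)=\sum_{n\ge1}n\psi_nz^{n-1}$. We define
$$
h={\mathcal D}\phi,\qquad W=(1-|z|^2)|h|.
$$
Thus $W$ is the hyperbolic length of the gradient of the harmonic extension of $\phi$. On the circle $J_A\pt\phi=ah+\overline{ah}$, so (\ref{back}) gives
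\be
\partial_\tau h=-(1+z\partial_z)^2h+\partial_z(ah)+{\mathcal D}(V\pt\phi). \la{heq}
\ee
The last term is of lower order, as the next lemma shows. Its proof is in the Appendix.

\begin{lemma}
Let $0\le\beta\le1$, and suppose that $W\le MH^{-\beta}$ in the disc at some time $s$. Then, at that time,
\be
|\phi_n|\le CM\Lambda^{-\beta}|n|\qquad(n\ne0), \la{coef}
\ee
and, with an absolute constant $C_1$,
\be
(1-|z|^2)\,|{\mathcal D}(V\pt\phi)|\le C_1\kappa M\,P\,H^{-\beta}. \la{pot}
\ee
\end{lemma}

\begin{lemma}
Let $\mu=20C_1^2\kappa^2-\frac1{80}$. For every $A$ and all $0\le s\le t$,
\be
W\le Ce^{\mu\tau}H^{-3/5}, \la{Wb}
\ee
\be
\osc\phi(\cdot,s)\le Ce^{\mu\tau}R(s)^{-2/7}. \la{osc}
\ee
\end{lemma}

\noindent{\bf Proof.} For $0\le\beta<1$ let $M_\beta(\tau)=\sup_zWH^\beta$. Because $h$ is bounded, (\ref{H}) shows that $WH^\beta\to0$ as $|z|\to1$. So the supremum is attained, $M_\beta$ is Lipschitz, and for almost every $\tau$ its derivative is that of $WH^\beta$ at a maximum point. We may assume $M_\beta>0$, since otherwise $\phi$ is constant from then on.

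Write $z=re^{i\theta}$ and $\ell=\log|h|$. Where $h\ne0$, the Cauchy-Riemann equations give $z\partial_z\log h=r\ell_r-i\ell_\theta$ and $\operatorname{Re}(z\partial_z)^2\log h=-\ell_{\theta\theta}$. Hence
\be
-\operatorname{Re}\frac{(1+z\partial_z)^2h}{h}=\ell_{\theta\theta}+\ell_\theta^2-(1+r\ell_r)^2=:{\mathcal E}. \la{E}
\ee
This holds also at $z=0$, where the smooth vector fields $\pt$ and $r\partial_r$ vanish. From (\ref{iso}), (\ref{H}) and (\ref{heq}),
$$
(\partial_\tau-Z)\log(WH^\beta)={\mathcal E}+\operatorname{Re}\frac{{\mathcal D}(V\pt\phi)}{h}.
$$
At a maximum point the term with $Z$ vanishes. This is the only term that contains $A$. Using (\ref{pot}) we obtain
\be
\frac{d}{d\tau}\log M_\beta\le{\mathcal E}+C_1\kappa P, \la{max}
\ee
with the right side evaluated at the maximum point. At that point
$$
\ell_\theta=-\beta\frac{H_\theta}{H},\qquad
\ell_{\theta\theta}\le-\beta\frac{H_{\theta\theta}}H+\beta\frac{H_\theta^2}{H^2},\qquad
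1+r\ell_r=P-\beta\frac{rH_r}{H}.
$$
Let $\varrho=d(z,0)$, $\varrho_0=d(z_s,0)$ and $\theta_0=\arg z_s$. Then $r\partial_r=\sinh\varrho\,\partial_\varrho$, and the hyperbolic law of cosines reads
$$
H=P\Lambda-\sinh\varrho\,\sinh\varrho_0\cos(\theta-\theta_0).
$$
Consequently
$$
H_{\theta\theta}=P\Lambda-H,\qquad rH_r=PH-\Lambda,\qquad H_\theta^2=2P\Lambda H-\Lambda^2-H^2+1-P^2.
$$
We set $Y=\Lambda/H$, discard $1-P^2\le0$, and find
\begin{align}
{\mathcal E}&\le-\beta(PY-1)+\beta(1+\beta)(2PY-Y^2-1)-\big((1-\beta)P+\beta Y\big)^2\nonumber\\
&=\beta(4\beta-1)PY-\beta(1+2\beta)Y^2-(1-\beta)^2P^2-\beta^2. \la{quad}
\end{align}

Take first $\beta=\frac35$. Maximizing in $Y$,
$$
{\mathcal E}\le\tfrac{21}{25}PY-\tfrac{33}{25}Y^2-\tfrac4{25}P^2\le-\tfrac{29}{1100}P^2\le-\tfrac1{40}P^2.
$$
Since $P\ge1$, the right side of (\ref{max}) is at most $-\frac1{80}P^2+20C_1^2\kappa^2\le\mu$. At $\tau=0$ we have $H=P$ and $|h|\le\sum|n||\gamma_n|\le C$. This proves (\ref{Wb}), with a constant that we call $C_2$.

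Take next $\beta=0$, and let $y=C_2^{-1}e^{-\mu\tau}M_0\le1$. Now ${\mathcal E}\le-P^2$, so
$$
\frac d{d\tau}\log y\le-P^2+C_1\kappa P-\mu\le-\tfrac12P^2.
$$
At a maximum point of $W$, (\ref{Wb}) gives $H\le y^{-5/3}$, and then (\ref{H}) gives $P\ge\frac12\Lambda y^{5/3}$. Thus $y'\le-\frac18\Lambda^2y^{13/3}$, and integration yields $y\le CR^{-3/10}$. Finally we integrate $W$ along the geodesics that join $z_s$ to the circle:
$$
\osc\phi\le Ce^{\mu\tau}\int_0^\infty\min\big\{R^{-3/10},(\cosh\varrho)^{-3/5}\big\}\,d\varrho\le Ce^{\mu\tau}R^{-3/10}\log(2R).
$$
Because $\frac27<\frac3{10}$, this implies (\ref{osc}). \hfill$\Box$

\medskip
What matters in (\ref{osc}) is that the exponent $\frac27$ exceeds $\frac14$. It allows the response of the rods to absorb a full factor $|F|$.

\begin{lemma}
Let $f(\theta,s)$ be a probability density that solves $\partial_sf+\pt((J_A+V)f)=\pt^2f$, and let $G(s)=\int f|\pt\phi|\,d\theta$. Then
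\be
\int_0^sG^2ds'\le\big(\osc\phi(\cdot,s)\big)^2, \la{var}
\ee
and, with $\mu'=\mu+\frac1{160}$,
\be
\big\|e^{-\mu'\tau}|F|\,G\big\|_{L^{4/3}(0,t)}\le C. \la{ker}
\ee
\end{lemma}

\noindent{\bf Proof.} For any constant $c$,
$$
\frac d{ds}\int f(\phi-c)^2d\theta=2\int f(\pt\phi)^2d\theta\ge2G^2 .
$$
Choosing for $c$ a value of $\phi(\cdot,s)$ gives (\ref{var}). For integers $i,j\ge0$ consider the interval
$$
I_{ij}=\{s\in[0,t]:\ i\le\tau<i+1,\ \ 2^j\le R(s)<2^{j+1}\}.
$$
By the definition of $R$, $\|F\|_{L^4(I_{ij})}\le C2^{j/4}$. We apply (\ref{var}) and (\ref{osc}) at the right endpoint of $I_{ij}$. Since $\mu\ge-\frac1{80}$, this gives
$$
\|e^{-\mu'\tau}G\|_{L^2(I_{ij})}\le Ce^{-i/160}2^{-2j/7}.
$$
By H\"older's inequality, the contribution of $I_{ij}$ to (\ref{ker}) is at most $Ce^{-i/160}2^{-j/28}$, which is summable. \hfill$\Box$

\begin{thm}
There is an absolute constant $C_*$ with the following property. Let $u$ be any smooth divergence-free velocity and let $f$ be a smooth solution of (\ref{one})--(\ref{JV}). Put
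$$
\lambda_0=C_*\big(\|K\|^2+\|K\|^4\big)-\tfrac1{40},\qquad N_0(x)=\|\nabla f(x,\cdot,0)\|_{C^2(\Sp^1)}.
$$
Then along every trajectory $X(s)$ of $u$, for all $t\ge0$,
\be
N(X(t),t)^4\le C_*e^{\lambda_0t}N_0(X(0))^4+C_*\int_0^te^{\lambda_0(t-s)}|\nabla^2u(X(s),s)|^4ds. \la{main}
\ee
\end{thm}

\noindent{\bf Proof.} All functions are evaluated on the trajectory. We apply the preceding lemmas with $A=\nabla u$ and with the $V$ of (\ref{JV}), for which $\kappa\le C\|K\|$. Let $e$ be a unit vector and $\xi(s)=F(s)^{-1}e$. Then $\dot\xi=A\xi$, and $|\xi|\le|F|$ because $\det F=1$. The function $\eta=\xi\cdot\nabla f$ has mean zero in $\theta$, by (\ref{one}), and obeys
$$
\partial_s\eta+\pt\big((J_A+V)\eta\big)-\pt^2\eta=-\pt\big(f\,\xi\cdot\nabla(J_{\nabla u}+V)\big).
$$
Pairing with the solution of (\ref{back}),
$$
e\cdot\nabla\!\int\gamma f(t)\,d\theta=\int\phi(0)\eta(0)\,d\theta+\int_0^t\!\!\int f\,\pt\phi\;\xi\cdot\nabla(J_{\nabla u}+V)\,d\theta\,ds .
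$$
By (\ref{Wb}) and (\ref{coef}), the first term is at most $Ce^{\mu t}\Lambda(0)^{1/2-3/5}N_0\le Ce^{\mu t}N_0$. By (\ref{sN}), the second is at most
$$
C\int_0^t|F|\,G\,\big(|\nabla^2u|+\|K\|N\big)\,ds.
$$
We use (\ref{ker}) and H\"older's inequality, and take the supremum over $e$ and $\gamma$:
$$
N(t)^4\le Ce^{4\mu't}N_0^4+C\int_0^te^{4\mu'(t-s)}\big(|\nabla^2u|^4+\|K\|^4N^4\big)\,ds.
$$
Since $4\mu'\le C\|K\|^2-\frac1{40}$, Gronwall's lemma gives (\ref{main}). \hfill$\Box$

\section{Coupled Doi and Navier-Stokes Systems in 2D}

We now consider (\ref{one})--(\ref{sig}) with smooth initial data. The solution is unique and remains smooth as long as $\int\|\nabla u\|_{L^\infty}dt$ is finite, and it is known to be global (\cite{cm}, \cite{cs}). The estimates below are a priori and prove this again. Constants $C_g$ depend on the force and the coefficients of the system. Constants $C_0$ may depend on the initial data as well. Both may depend on the exponent $r$ below, and neither depends on time. We write $g=\dv\sigma_g$ with $\sigma_g$ smooth, and $\Sigma=\sigma+\sigma_g$. The Leray projector is ${\mathbb P}$.

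We use the maximal regularity of the heat equation (see \cite{lem}) in the following form. If $\partial_tv-\nu\Delta v=\Phi$, where $\Phi$ has mean zero and $v(0)=0$, then for $1<r<\infty$ and $\lambda\ge-\nu$,
\be
\nu^4\int_0^te^{\lambda(t-s)}\|\nabla^2v\|_{L^r}^4ds\le C_r\int_0^te^{\lambda(t-s)}\|\Phi\|_{L^r}^4ds. \la{mr}
\ee
This is the usual estimate applied to $e^{-\lambda s/4}v$. The constant is uniform in $\lambda$ because $-\Delta\ge1$ on functions of mean zero.

The next lemma uses only the boundedness of the stress. It is of a standard kind (compare \cite{cftz}, \cite{cs}).

\begin{lemma}
For all $t\ge0$,
\be
\|u(t)\|_{L^\infty}\le C_0,\qquad \|\nabla u(t)\|_{L^\infty}\le C_0\log\Big(2+\sup_{(t-1)_+\le s\le t}\|\nabla\sigma(s)\|_{L^4}\Big). \la{log}
\ee
For $t$ large enough, depending on the data, both bounds hold with $C_g$ in place of $C_0$.
\end{lemma}

\noindent{\bf Proof.} Each bound in this proof is uniform in $t$, and is independent of the data when $t$ is large. The energy inequality bounds $\|u\|_{L^2}$ and $\int_t^{t+1}\|\nabla u\|_{L^2}^2$, hence also $\int_t^{t+1}\|u\|_{L^4}^4$. Let $v$ solve $\partial_tv-\nu\Delta v={\mathbb P}\dv\Sigma$ with $v(0)=0$. The estimate
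\be
\|e^{\nu t\Delta}{\mathbb P}\dv\|_{L^4\to L^\infty}\le C_\nu t^{-3/4}e^{-\nu t/2} \la{heat}
\ee
bounds $\|v\|_{L^\infty}$. Applied to $(-\Delta)^{-1/2}v$ with $\lambda=-\nu$, (\ref{mr}) bounds $\int_t^{t+1}\|\nabla v\|_{L^4}^4$. The difference $w=u-v$ satisfies
$$
\frac d{dt}\|\nabla w\|_{L^2}^2\le C_\nu\|u\|_{L^4}^4\|\nabla w\|_{L^2}^2+C_\nu\|u\|_{L^4}^2\|\nabla v\|_{L^4}^2 .
$$
The uniform Gronwall lemma (\cite{tem}) bounds $\|\nabla w\|_{L^2}$. So $u\otimes u$ is bounded in $L^4$, and (\ref{heat}) bounds $\|u\|_{L^\infty}$.

Now write the Duhamel formula on $[(t-1)_+,t]$. The free term is bounded in $C^2$. The $j$-th Littlewood-Paley block of the gradient of the other term is at most $C_\nu\sup_s\|\Delta_j(\Sigma-u\otimes u)\|_{L^\infty}$. This is bounded uniformly in $j$, so $u$ is bounded in $C^{1/2}$. Since $W^{1,4}\subset C^{1/2}$, the same block is then at most
$$
C_0\min\Big\{1,\ 2^{-j/2}\big(1+\sup_s\|\nabla\sigma\|_{L^4}\big)\Big\}.
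$$
Summation in $j$ gives (\ref{log}). \hfill$\Box$

\begin{thm}
Let $\nu>0$, $K$, $\gamma^{(1)}$, $\gamma^{(2)}$ and $g$ be arbitrary, and let $4\le r<\infty$. There is $\lambda>0$, depending only on $r$, $\|K\|$ and $\Gamma/\nu$, such that every smooth solution of (\ref{one})--(\ref{sig}) satisfies, for all $t\ge0$,
\be
\|N(t)\|_{L^r}+\|\nabla\sigma(t)\|_{L^r}\le C_0e^{\lambda t},\qquad\|\nabla u(t)\|_{L^\infty}\le C_0(1+t). \la{exp}
\ee
\end{thm}

\noindent{\bf Proof.} Let $\lambda>\lambda_0$ and $\lambda\ge-\nu$. Put
$$
n(t)=\|N(t)\|_{L^r}^4,\qquad {\mathcal Y}(t)=\int_0^te^{\lambda(t-s)}\|\nabla^2u\|_{L^r}^4ds.
$$
We take the $L^{r/4}$ norm of (\ref{main}) with respect to $X(0)$. The flow preserves area, so Minkowski's inequality gives
$$
n(t)\le C_0e^{\lambda_0t}+C_*\int_0^te^{\lambda_0(t-s)}\|\nabla^2u\|_{L^r}^4ds .
$$
Therefore
\be
n\le C_0e^{\lambda t}+C_*{\mathcal Y},\qquad\int_0^te^{\lambda(t-s)}n(s)\,ds\le C_0e^{\lambda t}+\frac{C_*}{\lambda-\lambda_0}\,{\mathcal Y}. \la{nY}
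\ee
We apply (\ref{mr}) to $u-e^{\nu t\Delta}u(0)$. For the stress we use (\ref{sN}). For the nonlinear term we use
$$
\|u\cdot\nabla u\|_{L^r}\le\epsilon\|\nabla^2u\|_{L^r}+C_\epsilon\|u\|_{L^\infty}^3,
$$
with $\epsilon$ so small that the first term is absorbed. Together with (\ref{nY}) this yields
$$
{\mathcal Y}\le C_0e^{\lambda t}+\frac{C_r(\Gamma/\nu)^4}{\lambda-\lambda_0}\,{\mathcal Y}+C_g\int_0^te^{\lambda(t-s)}\big(1+\|u\|_{L^\infty}^{12}\big)\,ds,
$$
where $C_r$ depends only on $r$. If
\be
\lambda-\lambda_0\ge2C_r(\Gamma/\nu)^4, \la{gap}
\ee
we conclude that
\be
n(t)+{\mathcal Y}(t)\le C_0e^{\lambda t}+C_g\int_0^te^{\lambda(t-s)}\big(1+\|u\|_{L^\infty}^{12}\big)\,ds. \la{close}
\ee
We choose $\lambda=1+|\lambda_0|+2C_r(\Gamma/\nu)^4$. Then (\ref{exp}) follows from (\ref{close}), (\ref{sN}) and Lemma 4. \hfill$\Box$

\medskip
\noindent{\bf Remark.} Theorem 2 holds also when $u$ is replaced in (\ref{fp}) by the average $\delta^{-1}\int_{(t-\delta)_+}^tu\,ds$ of (\cite{cftz}), uniformly in $\delta$. Theorem 1 applies to any velocity, and for $\lambda>0$ Jensen's inequality shows that averaging does not increase ${\mathcal Y}$.

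\medskip
The first bound in (\ref{exp}) has the right order, even for the unforced and energetically balanced system.

\begin{prop}
Let $g=0$ and $K=b\cos(\theta-\theta')$ with $b>2$, and let $\sigma$ be given by (\ref{bal}). There are a smooth solution and $c>0$ such that $\|\nabla\sigma(t)\|_{L^r}\ge ce^{ct}$ for all $r\ge4$ and all large $t$.
\end{prop}

\noindent{\bf Proof.} Take $u=0$ and $f(0)=\frac1{2\pi}(1+\frac12\sin x_1\cos\theta)$. The solution of (\ref{fp}) is even in $\theta$ and independent of $x_2$. So $\sigma_{12}=0$, $\dv\sigma$ is a gradient, and (\ref{ns}) holds. Let $S_k=\int f\cos k\theta\,d\theta$ and $\omega=\frac b2-1$. Then $V=-bS_1\sin\theta$ and
$$
\dot S_1=\big(\omega-\tfrac b2S_2\big)S_1,\qquad|\dot S_2+4S_2|\le2b|S_1|,\qquad\sigma_{11}=-\alpha\dot S_1 .
$$
Initially $S_1=\frac14\sin x_1$ and $S_2=0$. As long as $0\le S_1\le S_*:=2\omega/b^2\le\frac18$, we have $\frac b2|S_2|\le\frac\omega2$ and hence $\dot S_1\ge\frac\omega2S_1$. Given $t$, let $\varepsilon$ be the least positive $x_1$ at which $S_1$ reaches $S_*$ during $[0,t]$. Then $S_1(\varepsilon,t)=S_*$ and $\varepsilon\le Ce^{-\omega t/2}$. At time $t$, the function $\sigma_{11}$ vanishes at $x_1=0$ and has modulus at least $\frac12\alpha\omega S_*$ at $x_1=\varepsilon$. H\"older's inequality gives $\|\partial_1\sigma_{11}\|_{L^r}\ge c\,\varepsilon^{-3/4}$. \hfill$\Box$

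\medskip
Thus a time-uniform bound requires some restriction on the coefficients. It requires none on the flow. Let $S(t)$ be the solution map, and let ${\mathcal X}=L^2(\T^2)\times L^2(\T^2\times\Sp^1)$.

\begin{thm}
There is an absolute constant $\epsilon_0>0$ such that the following holds whenever
$$
\|K\|\le\epsilon_0,\qquad\Gamma\le\epsilon_0\nu,
$$
for every $\nu>0$ and every smooth force $g$.

(i) There is $B$, independent of the initial data, such that every smooth solution satisfies, for all sufficiently large $t$,
\be
\|\nabla u\|_{L^\infty}+\|f\|_{L^\infty_xC^1_\theta}+\|\nabla f\|_{L^4_xL^2_\theta}\le B. \la{ball}
\ee

(ii) Let ${\mathcal B}$ be the set of smooth states whose solutions satisfy (\ref{ball}) for all $t\ge0$. Then $S(t)$ extends continuously to the closure $\overline{\mathcal B}$ in ${\mathcal X}$. The set ${\mathcal A}=\bigcap_{t\ge0}S(t)\overline{\mathcal B}$ is compact and invariant, it attracts every smooth solution in ${\mathcal X}$, and it has finite fractal dimension.
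\end{thm}

\noindent{\bf Proof.} (i) For small $\epsilon_0$ we have $\lambda_0\le-\frac1{50}$, and (\ref{gap}) holds with $r=4$ and $\lambda=-\min\{\nu,\frac1{100}\}$. By (\ref{close}) and Lemma 4,
$$
\|N(t)\|_{L^4}+\int_{t-1}^t\|\nabla^2u\|_{L^4}^4ds+\|\nabla u(t)\|_{L^\infty}\le C_g
$$
for large $t$. On each trajectory, $f$ is then a probability density solving a parabolic equation on the circle whose drift is bounded with all its $\theta$ derivatives. One unit of time later, $\|f\|_{C^1_\theta}\le C_g$. We use the interpolation inequality
\be
\|\psi\|_{L^2_\theta}^2\le\epsilon\|\pt\psi\|_{L^2_\theta}^2+C_\epsilon\sup_{\|\gamma\|_{C^2}\le1}\Big|\int\gamma\psi\,d\theta\Big|^2 \la{ehr}
\ee
in the $L^2_\theta$ energy estimate for $\nabla f$. It absorbs all the terms quadratic in $\nabla f$, including the stretching term, and leaves
$$
(\partial_t+u\cdot\nabla)\|\nabla f\|_{L^2_\theta}^2+\|\nabla f\|_{L^2_\theta}^2\le C_g\big(N^2+|\nabla^2u|^2\big).
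$$
Multiplying by $\|\nabla f\|_{L^2_\theta}^2$ and integrating gives the last bound in (\ref{ball}).

(ii) The set ${\mathcal B}$ is forward invariant and bounded in $H^1\times H^1$, and every smooth solution enters it. Consider two solutions starting in ${\mathcal B}$ at a distance $D$ in ${\mathcal X}$. Put
$$
w=u_1-u_2,\qquad q=f_1-f_2,\qquad Q(x,t)=\sup_{\|\gamma\|_{C^2}\le1}\Big|\int\gamma q\,d\theta\Big|.
$$
Norms without subscript are $L^2$ norms, except for $\|K\|$, and $C$ is absolute. The equation for $q$ is
\begin{multline}
(\partial_t+u_1\cdot\nabla)q+\pt\big((J_{\nabla u_1}+V_1)q\big)-\pt^2q\\
=-\pt\big(f_2(J_{\nabla w}+V_1-V_2)\big)-w\cdot\nabla f_2. \la{q}
\end{multline}
The energy estimates, with (\ref{ball}) and (\ref{ehr}), are
\begin{align}
\frac d{dt}\|w\|^2+\nu\|\nabla w\|^2&\le C_g\|w\|^2+C\Gamma^2\nu^{-1}\|Q\|^2, \la{ew}\\
\frac d{dt}\|q\|^2+\|q\|^2&\le C_g\big(\|Q\|^2+\|\nabla w\|^2\big). \la{eq}
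\end{align}
Since $\|Q\|\le C\|q\|$, they show that for each $T$,
\be
\sup_{t\le T}\big(\|w\|+\|q\|\big)+\|w\|_{L^2(0,T;H^1)}+\|\partial_tw\|_{L^2(0,T;H^{-1})}\le L_TD. \la{lip}
\ee
The last term is estimated from (\ref{ns}). Hence $S(t)$ extends to the compact set $\overline{\mathcal B}$, and ${\mathcal A}$ is compact, invariant and attracting.

To bound the dimension we pair (\ref{q}), along a trajectory of $u_1$, with the solution $\phi$ of (\ref{back}) for $A=\nabla u_1$ and $V=V_1$. For small $\epsilon_0$ we have $\mu\le-\frac1{100}$, so Lemmas 2 and 3 give
$$
\osc\phi\le Ce^{-\tau/100},\qquad\int_0^te^{\tau/100}G^2ds\le C,\qquad G=\int f_1|\pt\phi|\,d\theta.
$$
Parabolic regularity on the circle then gives $|\pt\phi|\le C_ge^{-\tau/100}$. Therefore
$$
\int f_2|\pt\phi|\,d\theta\le G+C_ge^{-\tau/100}\|q\|_{L^\infty_xL^2_\theta}.
$$
By (\ref{ball}) and interpolation, $\|q\|_{L^\infty_xL^2_\theta}\le C_g\|q\|^{1/3}$. So by (\ref{lip}) there is $\delta_T>0$ such that, if $D\le\delta_T$ and $t\le T$, the last term above is at most $e^{-\tau/100}$. We assume this from now on. Both $q$ and $\nabla f_2$ have mean zero in $\theta$, and
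$$
\|w\cdot\nabla f_2\|^2\le B^2\|w\|_{L^4}^2\le\|\nabla w\|^2+C_g\|w\|^2.
$$
The pairing, the Cauchy-Schwarz inequality in $s$ and integration in $x$ now yield
$$
\|Q(t)\|^2\le Ce^{-t/100}D^2+\int_0^te^{-(t-s)/100}\big(C\|\nabla w\|^2+C\epsilon_0^2\|Q\|^2+C_g\|w\|^2\big)\,ds.
$$
Write $I[\psi]=\int_0^te^{-(t-s)/200}\psi(s)\,ds$. This inequality and (\ref{ew}) imply
\begin{align*}
I[\|Q\|^2]&\le Ce^{-t/200}D^2+CI[\|\nabla w\|^2]+C\epsilon_0^2I[\|Q\|^2]+C_gI[\|w\|^2],\\
\nu^{-1}\|w(t)\|^2+I[\|\nabla w\|^2]&\le\nu^{-1}e^{-t/200}D^2+C\epsilon_0^2I[\|Q\|^2]+C_gI[\|w\|^2].
\end{align*}
For small $\epsilon_0$ the terms with $\epsilon_0^2$ are absorbed. Using (\ref{eq}) as well,
\be
\|w(T)\|^2+\|q(T)\|^2\le C_ge^{-T/200}D^2+C_g\|w\|_{L^2(0,T;L^2)}^2, \la{sq}
\ee
with $C_g$ independent of $T$. We fix $T$ so that $C_ge^{-T/200}\le\frac18$. By continuity, (\ref{lip}) and (\ref{sq}) hold for pairs in $\overline{\mathcal B}$ with $D<\delta_T$.

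The rest is the covering argument of (\cite{mp}). Let $E\subset{\mathcal A}$ have diameter at most $D<\delta_T$. By (\ref{lip}), the corresponding velocities on $[0,T]$ lie in a ball of radius $L_TD$ of a space compactly embedded in $L^2(0,T;L^2)$. So $E$ splits into $n_0$ pieces, with $n_0$ independent of $E$ and $D$, on each of which the last term of (\ref{sq}) is at most $D^2/8$. Then $S(T)E$ is covered by $n_0$ sets of diameter at most $D/2$. Since $S(T){\mathcal A}={\mathcal A}$, iteration shows that the fractal dimension of ${\mathcal A}$ is at most $\log_2n_0$. \hfill$\Box$

\section{Appendix: Proof of Lemma 1}

By (\ref{H}) and the hypothesis,
$$
|h(z)|\le CM\Lambda^{-\beta}(1-|z|)^{-1-\beta}.
$$
Cauchy's estimate on the circle $|z|=1-\frac1{2n}$ gives $n|\phi_n|\le CM\Lambda^{-\beta}n^2$ for $n\ge1$. This is (\ref{coef}), because $\phi$ is real.

The disc of radius $\frac12(1-|z|)$ about $z$ has bounded hyperbolic diameter, so $H$ varies in it by at most a fixed factor. Cauchy's estimate in this disc, and (\ref{H}), give
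\be
|h(z)|+|h'(z)|+M\Lambda^{-\beta}\le CMH(z)^{-\beta}(1-|z|)^{-2}. \la{hp}
\ee
We have ${\mathcal D}(V\pt\phi)=\sum_kV_k\,\chi_k'$, where
$$
\chi_k(z)=\sum_{n>-k}in\,\phi_n\,z^{n+k}.
$$
Let $j=1+|k|$. If $1-|z|\ge\frac1{2j}$, then by (\ref{coef}),
$$
|\chi_k'(z)|\le CM\Lambda^{-\beta}\sum_{m\ge1}m(m+j)^2|z|^{m-1}\le Cj^4M\Lambda^{-\beta}.
$$
If $1-|z|<\frac1{2j}$, then $|z|^{-j}\le2$. The function $\chi_k$ differs from $iz^{k+1}h$ by at most $j$ terms $\pm in\phi_nz^{n+k}$, with $|n|<j$ and $|n+k|<j$. Hence
$$
|\chi_k'(z)|\le C\big(|h'(z)|+j|h(z)|+j^4M\Lambda^{-\beta}\big).
$$
In both cases (\ref{hp}) gives $|\chi_k'|\le Cj^4MH^{-\beta}(1-|z|)^{-2}$. We multiply by $|V_k|(1-|z|^2)$, sum over $k$, and use $(1-|z|)^{-1}\le2P$. This proves (\ref{pot}). \hfill$\Box$

\end{document}
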